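\documentclass[doublecol]{epl2}
\usepackage{amsmath,amssymb}

\newcommand{\ri}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}

\title{Collapse of attractive impurities in Bose-Einstein condensates:\\
Exact threshold, universal critical law and finite-time singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\shorttitle{Collapse of attractive impurities in Bose-Einstein condensates}
\institute{}

\abstract{We determine rigorously, within Hartree theory, when and how an
attractive impurity collapses in a homogeneous Bose-Einstein condensate (BEC)
of density $n_0$. In 2d the critical coupling is the sharp constant of a
scale-invariant inequality. As the dimensionless distance $\epsilon$ from this
coupling tends to zero, the impurity shrinks as $\sqrt{\epsilon}$ and gathers
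a universal cloud of atoms with an inverse-square density profile. The energy
and the number of atoms in the cloud diverge logarithmically, and the BEC
density averaged over the impurity grows as $\pi n_0/2\epsilon$. The three
amplitudes are obtained exactly and do not depend on the impurity mass. The
same coupling is the threshold for collapse in finite time. In 3d we prove
finite-time collapse for arbitrarily weak attraction.}

\begin{document}
\maketitle

An impurity atom deforms a surrounding BEC and may become bound in the
deformation that it creates~\cite{Cucchietti,Sacha,Kalas}. Bruderer, Bao and
Jaksch~\cite{BBJ} found that this self-trapping can turn into a collapse if
the interaction is attractive. They showed with trial functions that the
Hartree energy has no lower bound in 3d. In 2d their scaling argument is
marginal, and they observed numerically that the impurity contracts to a point
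at a critical coupling. Their work leaves open what fixes this coupling, how
the ground state behaves near it, and whether the equations of motion actually
produce a singularity.

Later work has addressed neighboring problems. For repulsive coupling to a 2d
bath, the onset of localization has been identified with the Townes soliton
and observed experimentally~\cite{BH1,BH2}. For strong attraction in 3d, Bose
polarons with a finite interaction range are stabilized by the repulsion
between the bosons~\cite{Massignan,Schmidt}. The closest rigorous results
concern trapped 2d gases with one~\cite{GS} or two~\cite{GZZ,Nguyen}
components. There each component has a fixed norm, the collapsing state has
the Townes profile, and the exponents are set by the trap. These results do
not cover an impurity in a homogeneous BEC, which can draw on an unlimited
supply of atoms. To our knowledge the three questions above have remained
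open.

In this paper we answer them. We characterize the critical coupling
$\kappa^\star<0$ in 2d and prove that, as
$\epsilon=m_b(\kappa-\kappa^\star)/\hbar^2\to0^+$,
\begin{align}
E_0&=-\frac{\pi\hbar^2n_0}{2m_b}\ln\frac1\epsilon+\mathrm{const}+o(1)\,,
\nonumber\\
\Delta N&=\frac{\pi\hbar^2}{2m_bg}\ln\frac1\epsilon+\mathrm{const}+o(1)\,,
\label{main}\\
\bar n&=\frac{\pi n_0}{2\epsilon}\,[1+o(1)]\,.\nonumber
\end{align}
Here $E_0$ is the ground state energy, $\Delta N$ is the excess number of
bosons and $\bar n$ is the BEC density averaged over the impurity. We also
prove that $\kappa^\star$ is the sharp threshold for finite-time collapse in
2d, and that such a collapse occurs for every $\kappa<0$ in 3d.

The model is that of Refs.~\cite{Gross,BBJ}. A condensate $\psi$ of atoms with
mass $m_b$ and asymptotic density $n_0$ is coupled to a normalized impurity
wave-function $\chi$ with mass $m_a$ according to
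\begin{align}
\ri\hbar\partial_t\psi&=-\frac{\hbar^2}{2m_b}\nabla^2\psi
+(g|\psi|^2+\kappa|\chi|^2)\psi\,,\label{psi}\\
\ri\hbar\partial_t\chi&=-\frac{\hbar^2}{2m_a}\nabla^2\chi
+\kappa|\psi|^2\chi\,,\label{chi}
\end{align}
where $g>0$ and $\kappa<0$. We make no further approximation.

We first find the range of couplings for which a ground state exists in 2d.
The main part of the paper analyzes the BEC around a narrow impurity and
derives Eq.~(\ref{main}). We then turn to the dynamics in 2d and 3d, and close
with the consequences and limitations of the results.

\section{Critical couplings}

We measure lengths in units of $\xi=\hbar/\sqrt{gn_0m_b}$, the BEC density in
units of $n_0$ and time in units of $\hbar/gn_0$. In $d$ dimensions the
parameters $\alpha=m_b/m_a$, $\beta=\kappa/g$ and $\gamma=n_0^{-1/d}/\xi$ of
Ref.~\cite{BBJ} enter the energy only through $\mu=\alpha\gamma^d$ and
$\eta=-\beta\gamma^d>0$. Relative to the pure BEC at the same chemical
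potential, the energy in units of $gn_0/2\gamma^d$ is
\begin{equation}\label{energy}
\EE=\int\big[\mu|\nabla\chi|^2+|\nabla\psi|^2+(|\psi|^2-1)^2
-2\eta|\chi\psi|^2\big]\,.
\end{equation}
Here $\chi$ and $\psi-1$ belong to the Sobolev space $H^1$, and
$\|\chi\|_2=1$, where $\|\cdot\|_p$ is the $L^p$ norm. We write $e(\eta)$ for
the infimum of $\EE$, and set $K=\|\nabla\chi\|_2^2$ and $r=|\xx|$. The
letters $c$ and $C$ denote positive constants that may change from line to
line.

Until we come to the dynamics we take $d=2$. Then $\gamma^2=m_bg/\hbar^2$,
$\eta=-m_b\kappa/\hbar^2$, and the unit of energy is $\hbar^2n_0/2m_b$.

None of the four terms of $\EE$ increases if we replace $\chi$ and $\psi-1$ by
the symmetric decreasing rearrangements of $|\chi|$ and
$(|\psi|-1)_+$~\cite{LL}. For a minimizer this leaves each term unchanged, and
also the distributions of $|\chi|$ and $|\psi|$. We therefore take ground
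states to be \emph{symmetric}, by which we mean non-negative, radial and
non-increasing.

\subsection{Self-trapping threshold}

We use two sharp inequalities in the plane, due to Weinstein~\cite{Weinstein}
and to Del Pino and Dolbeault~\cite{DPD}, respectively:
\begin{equation}\label{GN}
\zeta_c\|f\|_4^4\le\|\nabla f\|_2^2\|f\|_2^2\,,\quad
\pi\|f\|_6^6\le\|\nabla f\|_2^2\|f\|_4^4\,.
\end{equation}
In the first, $\zeta_c=5.850\ldots$ and equality holds for the Townes profile
of any width. Completing the square in Eq.~(\ref{energy}) gives, in any
dimension,
\begin{align}
\EE+2\eta={}&\mu K-\eta^2\|\chi\|_4^4+\|\nabla\psi\|_2^2\nonumber\\
&+\big\||\psi|^2-1-\eta|\chi|^2\big\|_2^2\,.\label{square}
\end{align}
Let $\eta_c=\sqrt{\mu\zeta_c}$. For $\eta\le\eta_c$ the right-hand side is
strictly positive, and it tends to zero if $\psi=1$ and $\chi$ spreads out.
Hence $e=-2\eta$ and there is no ground state.

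For $\eta>\eta_c$ we take a Townes profile of width $\ell$ and
$\psi^2=1+\eta\chi^2$. The right-hand side is then
$-c\ell^{-2}+O(\ell^{-4})$, so that $e<-2\eta$. The Townes threshold, known
for repulsive mixtures~\cite{BH2}, is thus exact for attractive impurities as
well.

\subsection{Collapse threshold}

On the scale of a collapsing impurity the background density is negligible.
This leads us to define
\begin{equation}\label{star}
\eta^\star(\mu)=\inf_{\chi,\phi}\frac{\mu K+A+B}{2I}\,,
\end{equation}
with
\begin{equation}
A=\int|\nabla\phi|^2\,,\quad B=\int|\phi|^4\,,\quad I=\int|\chi\phi|^2\,.
\end{equation}
The critical coupling will turn out to be
$\kappa^\star=-\hbar^2\eta^\star/m_b$, or $\beta^\star=-\eta^\star/\gamma^2$.
A similar quotient with two normalized functions governs trapped
mixtures~\cite{GZZ}. Here only $\chi$ is normalized, and $\phi$ need not be
square integrable. The quotient is invariant under
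$f(\xx)\to\lambda f(\lambda\xx)$ applied to both functions, and it is not
increased by rearrangement. By an \emph{optimizer} we mean a symmetric pair
with $K=1$ that attains $\eta^\star$.

\emph{Every symmetric minimizing sequence for Eq.~(\ref{star}) with $K=1$ has
a subsequence that converges to an optimizer.} Indeed,
$I\le\|\chi\|_4^2\sqrt B\le C\sqrt B$ shows that $A$ and $B$ are bounded along
the sequence. Since the numerator exceeds $\mu$, we also have $I\ge c$. Radial
$H^1$ functions embed compactly in $L^p$ for $2<p<\infty$~\cite{Strauss}. Along
a subsequence, $\chi^2$ therefore converges strongly and $\phi^2$ weakly in
$L^2$, and the limit obeys $\mu K+A+B\le2\eta^\star I$ with $I>0$. Let
$\theta=\|\chi\|_2^2\le1$ in the limit. Equation~(\ref{star}) applied to
$\chi/\sqrt\theta$ gives $\mu K+\theta(A+B)\ge2\eta^\star I$. Hence $\theta=1$
and all the norms converge. In particular $\chi$ converges strongly in $H^1$.

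Stationarity under a change of the amplitude of $\phi$ gives
$A+2B=2\eta^\star I$. Every optimizer therefore satisfies
\begin{equation}\label{optid}
B=\mu\,,\qquad 2\eta^\star I=2\mu+A\,.
\end{equation}

We now restore the background. Let $T$ be the sum of the three positive terms
in Eq.~(\ref{energy}), and put $u=(|\psi|-1)_+$ and $I_u=\int|\chi|^2u^2$.
Since $(|\psi|^2-1)^2\ge u^4+4u^2$, the numerator of Eq.~(\ref{star}) for the
pair $(\chi,u)$ is at most $T$. Together with $|\psi|\le1+u$ this gives
\begin{equation}\label{coercive}
T\ge2\eta^\star I_u\,,\qquad \EE\ge T-2\eta\big(1+\sqrt{I_u}\big)^2\,.
\end{equation}
For $\eta<\eta^\star$ the energy is thus bounded from below, and an upper
bound on $\EE$ implies one on $T$.

It follows that \emph{a ground state exists for $\eta_c<\eta<\eta^\star$}. To
see this, write $\EE+2\eta=T-2\eta\int\chi^2(u^2+2u)$ along a symmetric
minimizing sequence. Both $\chi$ and $u$ are bounded in $H^1$, and the last
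integral converges along a subsequence by compactness. At the weak limit the
expression is at most $e+2\eta<0$, so its part quadratic in $\chi$ is
negative. If the limit had $\|\chi\|_2<1$, normalizing it would give an energy
below $e$. Hence it is a ground state. We show below that $e=-\infty$ for all
$\eta\ge\eta^\star$.

\subsection{Explicit estimates}

Put $y=\sqrt{KB/\zeta_c}\,/I$. The Cauchy-Schwarz inequality and
Eq.~(\ref{GN}) give $y\ge1$. H\"older's inequality and Eq.~(\ref{GN}) give
$I^3\le\|\chi\|_3^6\|\phi\|_6^6\le\|\chi\|_4^4\|\phi\|_6^6\le KAB/\pi\zeta_c$,
\emph{i.e.}~$A\ge\pi I/y^2$. Moreover $\mu K+B\ge2\eta_cyI$. We obtain the
first inequality in
\begin{equation}\label{bounds}
\min_{y\ge1}\Big(\eta_cy+\frac{\pi}{2y^2}\Big)\le\eta^\star
\le\frac{3\pi}{8}+\frac32\sqrt{\frac{3\pi\mu}{2}}\,.
\end{equation}
The second follows from $\chi^2=(2/\pi)(1+r^2)^{-3}$ and $\phi^2=b/(1+r^2)$,
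for which $K=3/2$, $A=\pi b/2$, $B=\pi b^2$ and $I=2b/3$, by optimizing $b$.

Equation~(\ref{bounds}) shows that $\eta^\star>\eta_c$, so the self-trapping
window is never empty. For $\eta_c\le\pi$ the lower bound equals
$\frac32(\pi\eta_c^2)^{1/3}$. With $\alpha=1$ and $\gamma=0.5$ we find
$9.97<|\beta^\star|<11.23$, to be compared with the numerical estimate
$\beta^\star\sim-10$ of Ref.~\cite{BBJ}.

For a weakly interacting BEC or a heavy impurity, $\mu$ is small and we can
find the leading behavior exactly. Let $R=\mu^{-1/2}$ and $L=\ln R$. A fixed
$\chi$ supported in the unit disc and $\phi=\sqrt\mu\min\{L,\ln_+(R/r)\}$ have
$A=2\pi\mu L$, $B\le C\mu$ and $I=\mu L^2$. Thus $\eta^\star\le\pi/L+C/L^2$.

Conversely, an optimizer has $\phi(R)^4\le B/\pi R^2\le\mu^2$. Integrating
$\phi'$ inwards gives $\phi(r)\le\sqrt\mu+[A\ln_+(R/r)/2\pi]^{1/2}$. We also
have $\int\chi^2\ln_+(R/r)\le L+C$ because $\|\chi\|_4\le C$. Hence
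$\sqrt I\le\sqrt\mu+[A(L+C)/2\pi]^{1/2}$, and Eq.~(\ref{optid}) turns this
into $1\le\sqrt{\eta^\star}\,\big(1+\sqrt{(L+C)/\pi}\big)$. The two bounds
yield
\begin{equation}\label{dilute}
\eta^\star=\frac{2\pi}{\ln(1/\mu)}\,[1+o(1)]\quad\mbox{for }\mu\to0\,.
\end{equation}

\section{Close to the collapse}

We fix $\mu$ and define the localization length by $\sigma=K^{-1/2}$. The
rescaled functions $\hat\chi(\xx)=\sigma\chi(\sigma\xx)$ and
$\hat\psi(\xx)=\sigma\psi(\sigma\xx)$ describe an impurity with $K=1$ in a BEC
with background amplitude $\sigma$. Minimizing over the condensate gives
\begin{equation}\label{reduced}
\min_\psi\EE=\sigma^{-2}\big[\mu+G(\sigma,\eta\hat\chi^2)\big]\,,
\end{equation}
where
\begin{equation}\label{G}
G(\sigma,V)=\min_{\hat\psi\ge0}\int\big[|\nabla\hat\psi|^2
+(\hat\psi^2-\sigma^2)^2-2V\hat\psi^2\big]\,.
\end{equation}
We first expand $G$ for small $\sigma$ and then determine the impurity
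self-consistently.

\subsection{The BEC around a narrow impurity}

Let $V\ne0$ be smooth, symmetric and exponentially decaying. The minimum in
Eq.~(\ref{G}) exists for all $\sigma\ge0$, as one sees by completing the
square and using Fatou's lemma. The minimizer is unique because the functional
is strictly convex in $\hat\psi^2$~\cite{LL}. It is therefore symmetric and
decreases to $\sigma$, and it solves
\begin{equation}\label{GP}
\LL_\sigma\hat\psi\equiv-\tfrac12\nabla^2\hat\psi
+(\hat\psi^2-\sigma^2-V)\hat\psi=0\,.
\end{equation}
We call it $\phi$ when $\sigma=0$. Any attractive well binds in
2d~\cite{Simon}, so $G(0,V)<0$, and $\phi>0$ by the strong maximum principle.

Since the impurity profile is not known in advance, we consider arbitrary
sequences $\sigma_j\to0^+$ and $V_j\to V$ in $L^2$. All potentials are of the
above type, with $V_j\le Ce^{-cr}$ uniformly in $j$. The minimizers for
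$(\sigma_j,V_j)$ and $(0,V_j)$ are denoted by $\hat\psi_j$ and $\phi_j$. The
$\phi_j$ form a bounded minimizing sequence for $G(0,V)$. By uniqueness and
elliptic regularity they converge to $\phi$ locally uniformly.

\emph{Tail of the core.} For $V=\sigma=0$, Eq.~(\ref{GP}) has the well-known
singular solution $1/(\sqrt2\,r)$~\cite{Veron}. To show that $\phi_j$
approaches it, let $v_b=w/(\sqrt2\,r)$ with $w=(1+b/\sqrt r)^{-1}$. Using
$rw'=w(1-w)/2$ we find
\begin{equation}\label{barrier}
-\tfrac12\nabla^2v_b+v_b^3=\frac{(w-1)(1+2w)}{8r^2}\,v_b\,.
\end{equation}
Take $b>0$ large, independently of $j$. Then $v_b(1)\le\phi_j(1)$. The
right-hand side of Eq.~(\ref{barrier}) is negative, whereas
$-\frac12\nabla^2\phi_j+\phi_j^3\ge0$. Thus $v_b-\phi_j$ cannot have a positive
maximum in $r>1$, and $v_b\le\phi_j$ there.

The function $v_{-b}$ diverges at $r=b^2$. For $r>b^2$ and large $b$ it obeys
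$\LL_0v_{-b}\ge(\frac38br^{-5/2}-V_j)v_{-b}\ge0$ and $3v_{-b}^2>V_j$. These
inequalities exclude a positive maximum of $\phi_j-v_{-b}$, so
$\phi_j\le v_{-b}$. Consequently
\begin{equation}\label{tail}
\big|\sqrt2\,r\phi_j(r)-1\big|\le Cr^{-1/2}\quad\mbox{for }r\ge1\,,
\end{equation}
and $c\le(1+r)\phi_j\le C$ everywhere. The norm $\int\phi^2$ therefore
diverges logarithmically, with a coefficient that does not depend on $V$.

\emph{Effect of the background.} We use a standard comparison principle
(cf.~Ref.~\cite{BO}). Suppose that $f,h>0$ satisfy
$\LL_\sigma f\le0\le\LL_\sigma h$, and that $\limsup f/h\le1$ at the boundary
of the domain, including infinity. Then $f\le h$. Otherwise $f/h$ would have
an interior maximum $\lambda>1$. At that point
$\nabla^2f\le\lambda\nabla^2h$, which implies $f^2\le h^2$, a contradiction.

Clearly $\LL_{\sigma_j}\phi_j\le0$. For $k\ge1$ direct substitution gives
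\begin{equation}
\LL_{\sigma_j}(k\phi_j+\sigma_j)\ge(k^3-k)\phi_j^3-\sigma_jV_j\,.
\end{equation}
This is non-negative for $k=1+C\sigma_j$, because $V_j\le C\phi_j^3$. Hence
\begin{equation}\label{sandwich}
\max\{\phi_j,\sigma_j\}\le\hat\psi_j\le(1+C\sigma_j)\phi_j+\sigma_j\,.
\end{equation}
In particular $\hat\psi_j\to\phi$ uniformly.

\emph{The outer cloud.} On the scale of the healing length the condensate is
$\Psi_j(\xx)=\hat\psi_j(\xx/\sigma_j)/\sigma_j$. It solves Eq.~(\ref{GP}) with
unit background and a potential bounded by
$C\sigma_j^{-2}e^{-cr/\sigma_j}$. By Eqs.~(\ref{tail}) and (\ref{sandwich})
and elliptic regularity, subsequences converge locally uniformly in $r>0$ to a
solution of
\begin{gather}
-\tfrac12\nabla^2\Psi+(\Psi^2-1)\Psi=0\,,\nonumber\\
\max\Big\{1,\frac{1}{\sqrt2\,r}\Big\}\le\Psi\le1+\frac{1}{\sqrt2\,r}\,.
\label{Psi}
\end{gather}
The ratio of two such solutions tends to one at $r=0$ and at infinity, so they
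coincide by the comparison principle. Thus the whole sequence converges to a
single function $\Psi$, which contains no parameter.

For $r\ge1$ and large $j$ we also have
$(-\frac12\nabla^2+2)(\Psi_j-1)\le e^{-r}$. The maximum principle then gives
\begin{equation}\label{exptail}
0\le\Psi_j-1\le Ce^{-r}\quad\mbox{for }r\ge1\,.
\end{equation}

\emph{Atom number.} Let $N(\sigma,V)=\int(\hat\psi^2-\sigma^2)$, which equals
$\int(\psi^2-1)$ in the original variables. We split the integral at
$r=\delta/\sigma_j$ with $\delta<1$. By Eq.~(\ref{sandwich}), replacing the
integrand by $\phi_j^2$ in the inner part causes an error of at most
$C\delta$. By Eq.~(\ref{tail}), $|\phi_j^2-1/2r^2|\le Cr^{-5/2}$ for $r\ge1$,
which is integrable. In the outer part we rescale and use
Eq.~(\ref{exptail}). Dominated convergence for $j\to\infty$, followed by
$\delta\to0$, yields
\begin{equation}\label{number}
N(\sigma_j,V_j)=\pi\ln(1/\sigma_j)+\nu(V)+o(1)\,,
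\end{equation}
with
\begin{align}
\nu(V)={}&\lim_{R\to\infty}\Big[\int_{r<R}\phi^2-\pi\ln R\Big]\nonumber\\
&+\lim_{\delta\to0}\Big[\int_{r>\delta}(\Psi^2-1)+\pi\ln\delta\Big]\,.
\end{align}
Both limits are finite by Eqs.~(\ref{tail}) and (\ref{Psi}). As the sequence
$\sigma_j$ was arbitrary, these estimates hold uniformly when $\sigma_j$ is
replaced by any $\sigma\in(0,\sigma_j]$.

\emph{Energy.} The substitution $\hat\psi=\sigma f$ shows that $G/\sigma^2$ is
a minimum of affine functions of $\sigma^2$. It is therefore concave, with
derivative $\int(f^2-1)^2$ almost everywhere. This gives
\begin{equation}\label{thermo}
\frac{\partial G}{\partial(\sigma^2)}
=\frac{1}{\sigma^2}\Big[G+\int(\hat\psi^2-\sigma^2)^2\Big]=-2N\,,
\end{equation}
where the last step uses $\int\hat\psi\,\LL_\sigma\hat\psi=0$.

The function $G$ is continuous at $\sigma=0$. The trial function
$(\phi^2+\sigma^2)^{1/2}$ gives $G(\sigma,V)\le G(0,V)$, and the trial function
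$\hat\psi-\sigma$ gives $G(0,V)\le G(\sigma,V)+C\sigma$. We may thus integrate
Eq.~(\ref{thermo}) from zero, and Eq.~(\ref{number}) leads to
\begin{equation}\label{expansion}
\frac{G(\sigma_j,V_j)-G(0,V_j)}{\sigma_j^2}
=\pi\ln\sigma_j^2-\pi-2\nu(V)+o(1)\,.
\end{equation}

\subsection{Critical behavior}

Let $\epsilon=\eta^\star-\eta$. For an optimizer $(\chi_\star,\phi_\star)$ we
write $I_\star=\int\chi_\star^2\phi_\star^2$ and
$\nu_\star=\nu(\eta^\star\chi_\star^2)$, and we define
\begin{equation}
W=\pi\ln(2I_\star/\pi)-2\nu_\star\,.
\end{equation}

To apply Eq.~(\ref{expansion}) we must check that the impurity decays
exponentially. Both a rescaled ground state and an optimizer satisfy an
equation of the form
\begin{equation}\label{imp}
-\mu\nabla^2\hat\chi+\omega\hat\chi=2\eta(\sigma+\hat u)^2\hat\chi\,,
\end{equation}
with $\omega=2\eta\int\hat\chi^2(\sigma+\hat u)^2-\mu$. For the optimizer,
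$\eta=\eta^\star$, $\sigma=0$, $\hat u=\phi_\star$, and $\omega>\mu$ by
Eq.~(\ref{optid}). Suppose that $\omega\ge\mu$, that $\sigma$ is small, and
that $\|\nabla\hat u\|_2$ and $\|\hat u\|_4$ are bounded. Then $\hat u$ and
$\hat\chi$ are bounded in $L^6$, so the right-hand side of Eq.~(\ref{imp}) is
bounded in $L^2$. Hence $\hat\chi$ is bounded in $H^2\subset L^\infty$.
Monotonicity gives $\hat u\le Cr^{-1/2}$, so
$2\eta(\sigma+\hat u)^2\le\omega/2$ outside a fixed disc. The maximum
principle now gives $\hat\chi\le Ce^{-cr}$ with uniform constants. Smoothness
follows from elliptic regularity.

\emph{Upper bound.} We take $\hat\chi=\chi_\star$ in Eq.~(\ref{reduced}). The
trial function $\phi_\star$ gives
$\mu+G(0,\eta\chi_\star^2)\le2\epsilon I_\star$. For $\epsilon,\sigma\to0$,
Eq.~(\ref{expansion}) then implies
\begin{equation}\label{trial}
e(\eta)\le\frac{2\epsilon I_\star}{\sigma^2}+\pi\ln\sigma^2
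-\pi-2\nu_\star+o(1)\,.
\end{equation}
Setting $\epsilon=0$ and letting $\sigma\to0$ shows that
$e(\eta^\star)=-\infty$. Since $e$ is non-increasing, \emph{a ground state
exists if and only if $\eta_c<\eta<\eta^\star$}. For $\epsilon>0$ the choice
$\sigma^2=2\epsilon I_\star/\pi$ gives, for every optimizer,
\begin{equation}\label{upper}
e(\eta)\le\pi\ln\epsilon+W+o(1)\,.
\end{equation}

\emph{Lower bound.} Consider any sequence of ground states with
$\epsilon_j\to0^+$. Their energies tend to $-\infty$ by Eq.~(\ref{upper}).
Equations~(\ref{GN}) and (\ref{square}) then force $\sigma_j\to0$.
Equation~(\ref{coercive}) forces $I_u\to\infty$ and $T/2I_u\to\eta^\star$. The
pairs $(\hat\chi_j,\hat\psi_j-\sigma_j)$ are therefore a minimizing sequence
for Eq.~(\ref{star}), and a subsequence converges to an optimizer
$(\chi_\star,\phi_\star)$.

Along this subsequence $\omega\to2\eta^\star I_\star-\mu>\mu$. The potentials
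$V_j=\eta_j\hat\chi_j^2$ thus decay uniformly, and they converge in $L^2$ to
$V=\eta^\star\chi_\star^2$. The minimizer for $G(0,V)$ is $\phi_\star$ by
Eq.~(\ref{star}), so $I_j=\int\hat\chi_j^2\phi_j^2\to I_\star$.
Equation~(\ref{star}) applied to $(\hat\chi_j,\phi_j)$ gives
$\mu+G(0,V_j)\ge2\epsilon_jI_j$. With $z_j=\pi\sigma_j^2/2\epsilon_jI_j$,
Eqs.~(\ref{reduced}) and (\ref{expansion}) now yield
\begin{equation}\label{lower}
e(\eta_j)\ge\pi\ln\epsilon_j+W+\pi\Big(\frac1{z_j}+\ln z_j-1\Big)+o(1)\,.
\end{equation}

The term in parentheses is non-negative, and it tends to zero only if
$z_j\to1$. Comparison with Eq.~(\ref{upper}) shows that $z_j\to1$ and that the
limiting optimizer has the smallest possible value $W_0$ of $W$. Since the
original sequence was arbitrary, and using Eq.~(\ref{number}), we arrive at
the main result. \emph{For every $\mu>0$ the ground states satisfy, as
$\epsilon\to0^+$,}
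\begin{align}
e(\eta)&=\pi\ln\epsilon+W_0+o(1)\,,\label{r1}\\
\int(\psi^2-1)&=\frac\pi2\ln\frac1\epsilon-\frac{W_0}{2}+o(1)\,,\label{r2}\\
\int\chi^2\psi^2&=\frac{\pi}{2\epsilon}\,[1+o(1)]\,,\label{r3}
\end{align}
\emph{and $\psi\to\Psi$ locally uniformly in $r>0$.} For Eq.~(\ref{r3}) we
used $\int\chi^2\psi^2=[I_\star+o(1)]/\sigma_j^2$, in which $I_\star$ cancels
because $z_j\to1$. Restoring the units, with
$\Delta N=\gamma^{-2}\int(\psi^2-1)$, gives Eq.~(\ref{main}).

The proof also gives $\sigma^2/\epsilon\to2I_\star/\pi$ and
$\sigma\psi(0)\to\phi_\star(0)$ along the subsequences. Therefore
\begin{equation}\label{exponents}
c\sqrt\epsilon\le\sigma\le C\sqrt\epsilon\,,\qquad
c/\epsilon\le\psi(0)^2\le C/\epsilon
\end{equation}
for all small $\epsilon$. Finally, $\eta^\star(\mu)$ is concave by
Eq.~(\ref{star}), so it is differentiable for all but countably many $\mu$. At
such points every optimizer has $1/2I_\star=\dd\eta^\star/\dd\mu$, and hence
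$\epsilon/\sigma^2\to\pi\,\dd\eta^\star/\dd\mu$.

\section{Collapse dynamics}

The energy is conserved in time, so the absence of a lower bound does not by
itself imply that a singularity forms. We therefore return to
Eqs.~(\ref{psi}) and (\ref{chi}) for $d=2,3$. After removing the phase of the
background they read
\begin{align}
\ri\partial_t\psi&=-\tfrac12\nabla^2\psi+(\rho-1-\eta n)\psi\,,\label{tpsi}\\
\ri\partial_t\chi&=-\tfrac\alpha2\nabla^2\chi+\beta\rho\chi\,,\label{tchi}
\end{align}
with $\rho=|\psi|^2$ and $n=|\chi|^2$. The nonlinearities are polynomials of
degree at most three in $\psi-1$, $\chi$ and their conjugates, without
constant term. The standard subcritical theory~\cite{Kato,Cazenave} then gives
a unique local solution for $H^1$ data. It conserves $\EE$ and $\|\chi\|_2$,
and it continues as long as the $H^1$ norms remain bounded.

If $K$ is bounded, Eq.~(\ref{square}) bounds $\|\nabla\psi\|_2$ and
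$\|\rho-1-\eta n\|_2$. By Eq.~(\ref{tpsi}) the latter norm bounds the growth
rate of $\|\psi-1\|_2$. A solution can thus cease to exist only if the kinetic
energy of the impurity becomes unbounded in finite time, which is what we mean
by collapse. Equation~(\ref{coercive}) shows at once that \emph{in 2d no
solution collapses for $\eta<\eta^\star$}.

\subsection{Virial inequality}

The usual variance argument~\cite{Glassey} fails here, since
$\int r^2\rho$ is infinite and $\int r^2(\rho-1)$ has no sign. We adapt the
localized virial method of Ogawa and Tsutsumi~\cite{OT} for radial solutions.
The additional task is to control the number of atoms that the BEC supplies to
the core.

Choose a smooth, compactly supported weight $a(r)\ge0$ with $a=r^2/2$ for
$r\le1$, such that $p=1-a''$ is non-decreasing on $[1,2]$ and $p\ge1/2$ for
$r\ge2$. Such a weight is obtained by bending $r^2/2$ to a constant and then
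cutting it off slowly. The function
\begin{equation}
q=d-\nabla^2a=p+\frac{d-1}{r}\int_0^rp\,\dd r'
\end{equation}
vanishes for $r\le1$ and obeys $0\le q\le Cp$. Let $\vartheta$ be a smooth
compactly supported function equal to one on the support of $a$. With
$\tau=|\nabla\psi|^2+\mu|\nabla\chi|^2$ we define
\begin{gather}
X=\int a\,(\rho+\gamma^dn/\alpha)\,,\qquad Y=\int\vartheta^2\rho\,,\nonumber\\
\KK=\int\tau\,,\qquad D=\int p\,\tau\,.
\end{gather}
The local conservation laws for mass and total momentum give
\begin{align}
\dot X={}&\int\nabla a\cdot
\mathrm{Im}\,(\bar\psi\nabla\psi+\gamma^d\bar\chi\nabla\chi)\,,\label{X1}\\
\ddot X={}&\int\Big[a''\tau-\tfrac14(\nabla^4a)(\rho+\mu n)\nonumber\\
&\qquad+\tfrac12(\nabla^2a)(\rho^2-2\eta\rho n)\Big]\,.\label{X2}
\end{align}
As usual, these identities extend from smooth to $H^1$ solutions by
approximation~\cite{Cazenave}.

Let $U=(\rho-1)^2-2\eta\rho n$, so that $\EE=\KK+\int U$. The terms of
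Eq.~(\ref{X2}) that are linear in the densities are bounded by $C(1+Y)$, and
thus
\begin{equation}
\ddot X\le\KK-D+\tfrac12\int(d-q)U+C(1+Y)\,.
\end{equation}
Completing the square gives $-U\le\eta^2n^2+2\eta n$. Radial symmetry and
$\int n=1$ give
\begin{align}
\int qn^2\le\sup(qn)&\le\int_1^\infty
\big(|q'|n+2q|\chi||\partial_r\chi|\big)\dd r\nonumber\\
&\le C\big(1+\sqrt D\big)\,.
\end{align}
Absorbing $\sqrt D$ into $D$ we obtain
\begin{equation}\label{virial}
\ddot X\le\frac d2\,\EE-\frac{d-2}{2}\,\KK-\frac D2+C(1+Y)\,,
\end{equation}
where $C$ does not depend on the solution.

\subsection{Collapse in 2d}

Atoms enter $Y$ only through the region where $\nabla\vartheta\ne0$, and there
$p=1$. The continuity equation therefore gives $|\dot Y|\le C\sqrt{YD}$, and
hence
\begin{equation}
Y(t)\le2Y(0)+Ct\int_0^tD\,\dd t'\,.
\end{equation}
When Eq.~(\ref{virial}) is integrated in time, $\int_0^tD\,\dd t'$ appears with
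a coefficient of at most $Ct^2-1/2$. This is negative up to a time $t_0>0$
that does not depend on the solution. A second integration gives, for
$t\le t_0$,
\begin{equation}
0\le X(t)\le X(0)+\dot X(0)t+\frac{t^2}{2}\big[\EE+C+CY(0)\big]\,.
\end{equation}
Since $X(0)\le C[1+Y(0)]$, there is a constant $C_1$ such that every radial
solution with
\begin{equation}\label{criterion}
\EE<-C_1\big[1+Y(0)+|\dot X(0)|\big]
\end{equation}
collapses no later than $t_0$.

For $\eta>\eta^\star$, truncating and smoothing an optimizer gives real radial
functions $\chi$ and $\phi$ of compact support with $\mu K+A+B<2\eta I$. The
initial data $\lambda\chi(\lambda\xx)$ and
$[1+\lambda^2\phi(\lambda\xx)^2]^{1/2}$ have $\EE\le-c\lambda^2$,
$\dot X(0)=0$ and $Y(0)\le C$. They satisfy Eq.~(\ref{criterion}) for large
$\lambda$. Thus \emph{for every $\eta>\eta^\star$ a non-empty open set of
radial initial states collapses in finite time}.

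\subsection{Collapse in 3d}

In 3d the term $-\KK/2$ in Eq.~(\ref{virial}) controls $Y$ for all times. If
$\EE\le-2\eta$, Eq.~(\ref{square}) and the Sobolev inequality give
$\|\rho-1\|_2\le2\eta\|\chi\|_4^2\le C\KK^{3/4}$. Hence
$Y\le C(1+\KK^{3/4})$. There is consequently a constant $\EE_1$, depending
only on the system parameters, such that $\EE<-\EE_1$ implies
\begin{equation}
\ddot X\le-\tfrac14(1+\KK)\,.
\end{equation}
Equation~(\ref{X1}) gives
$|\dot X|\le C\sqrt{\KK(1+Y)}\le C(1+\KK)^{7/8}$.

We conclude by a differential inequality, as in Ref.~\cite{BHL}. If the
solution were global, $M=-\dot X$ would become positive and then obey
$\dot M\ge cM^{8/7}$. It would thus diverge in finite time, a contradiction.
Therefore \emph{in 3d every radial state with $\EE<-\EE_1$ collapses in finite
time}.

Such states exist for all $\eta>0$, as found in Ref.~\cite{BBJ}. For example,
a Gaussian $\chi$ of width $\ell$ with $\psi^2=1+\eta\chi^2$ has
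$|\nabla\psi|^2\le\eta|\nabla\chi|^2$, so that Eq.~(\ref{square}) gives
$\EE\le C\ell^{-2}-c\ell^{-3}$.

\section{Discussion and conclusion}

We have proved that the 2d collapse observed numerically in Ref.~\cite{BBJ}
takes place at the coupling defined by Eq.~(\ref{star}), which is independent
of $n_0$, and we have found its critical law. By Eqs.~(\ref{tail}) and
(\ref{sandwich}), the BEC density between the size of the impurity and the
healing length approaches $\hbar^2/2m_bgr^2$. Each decade of distance then
holds the same number of atoms, which is the origin of the logarithms in
Eq.~(\ref{main}). The mechanism is absent for trial states with a finite
deformation~\cite{BBJ} and for mixtures with fixed
norms~\cite{GZZ,Nguyen}.

The results also quantify the enhanced inelastic losses predicted in
Ref.~\cite{BBJ}. Equations~(\ref{sandwich}) and (\ref{exptail}) give
$0\le\hat\psi^2-\sigma^2\le C(1+r)^{-2}$. By dominated convergence and
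Eq.~(\ref{exponents}), $\int(\psi^2-1)^k$ is of order $\epsilon^{1-k}$ for
$k=2,3$. The excess two- and three-body loss rates of the BEC, evaluated in
the ground state, therefore grow as $\epsilon^{-1}$ and $\epsilon^{-2}$.

All our statements concern the Hartree model with contact interactions. In a
real gas the critical law can apply only while the impurity is larger than the
interaction range and the transverse confinement length, and while
impurity-boson correlations can be neglected. Within the model, we have not
found a closed form for $\eta^\star$ at general $\mu$. Nor have we proved that
the optimizer is unique, although Eqs.~(\ref{r1})--(\ref{exponents}) do not
require this. Collapse without radial symmetry and the dynamics exactly at
$\eta^\star$ remain open.

\begin{thebibliography}{99}

\bibitem{Cucchietti} F.~M. Cucchietti and E. Timmermans,
Phys. Rev. Lett. \textbf{96}, 210401 (2006).

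\bibitem{Sacha} K. Sacha and E. Timmermans,
Phys. Rev. A \textbf{73}, 063604 (2006).

\bibitem{Kalas} R.~M. Kalas and D. Blume,
Phys. Rev. A \textbf{73}, 043608 (2006).

\bibitem{BBJ} M. Bruderer, W. Bao and D. Jaksch,
EPL \textbf{82}, 30004 (2008).

\bibitem{BH1} B. Bakkali-Hassani \emph{et al.},
Phys. Rev. Lett. \textbf{127}, 023603 (2021).

\bibitem{BH2} B. Bakkali-Hassani, C. Maury, S. Stringari, S. Nascimbene,
J. Dalibard and J. Beugnon, \emph{The cross-over from Townes solitons to
droplets in a 2D Bose mixture}, arXiv:2207.06939.

\bibitem{Massignan} P. Massignan, N. Yegovtsev and V. Gurarie,
Phys. Rev. Lett. \textbf{126}, 123403 (2021).

\bibitem{Schmidt} R. Schmidt and T. Enss,
SciPost Phys. \textbf{13}, 054 (2022).

\bibitem{GS} Y. Guo and R. Seiringer,
Lett. Math. Phys. \textbf{104}, 141 (2014).

\bibitem{GZZ} Y. Guo, X. Zeng and H.-S. Zhou, \emph{Blow-up solutions for two
coupled Gross-Pitaevskii equations with attractive interactions},
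arXiv:1508.03718.

\bibitem{Nguyen} D.-T. Nguyen, \emph{Blow-up profile of 2D focusing mixture
Bose gases}, arXiv:1911.07810.

\bibitem{Gross} E.~P. Gross, Ann. Phys. (N.Y.) \textbf{19}, 234 (1962).

\bibitem{LL} E.~H. Lieb and M. Loss, \emph{Analysis}, 2nd edition
(AMS, Providence, 2001), Chaps.~3 and 7.

\bibitem{Weinstein} M.~I. Weinstein,
Commun. Math. Phys. \textbf{87}, 567 (1983).

\bibitem{DPD} M. Del Pino and J. Dolbeault,
J. Math. Pures Appl. \textbf{81}, 847 (2002).

\bibitem{Strauss} W.~A. Strauss,
Commun. Math. Phys. \textbf{55}, 149 (1977).

\bibitem{Simon} B. Simon, Ann. Phys. (N.Y.) \textbf{97}, 279 (1976).

\bibitem{Veron} L. V\'eron, Nonlinear Anal. \textbf{5}, 225 (1981).

\bibitem{BO} H. Brezis and L. Oswald,
Nonlinear Anal. \textbf{10}, 55 (1986).

\bibitem{Kato} T. Kato,
Ann. Inst. H. Poincar\'e Phys. Th\'eor. \textbf{46}, 113 (1987).

\bibitem{Cazenave} T. Cazenave, \emph{Semilinear Schr\"odinger Equations}
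(AMS, Providence, 2003).

\bibitem{Glassey} R.~T. Glassey, J. Math. Phys. \textbf{18}, 1794 (1977).

\bibitem{OT} T. Ogawa and Y. Tsutsumi,
J. Differ. Equ. \textbf{92}, 317 (1991).

\bibitem{BHL} T. Boulenger, D. Himmelsbach and E. Lenzmann,
J. Funct. Anal. \textbf{271}, 2569 (2016).

\end{thebibliography}

\end{document}
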